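\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dP}{\,\mathrm{d}\Pi}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfx}{\mathsf{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Time-Space Regularity for Integro-Partial Differential Equations
of Hamilton-Jacobi-Bellman Type with an Arbitrary L\'evy Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
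Jing proved that the viscosity solution of a degenerate integro-differential
Hamilton-Jacobi-Bellman equation with a finite L\'evy measure is jointly Lipschitz
and jointly semiconcave in $(t,x)$ away from the terminal time, and left the general
case open. We show that, for semiconcave data and every L\'evy measure, the solution
is jointly Lipschitz and jointly semiconcave with an explicit modulus. For jumps of
order $\alpha\in(0,2)$ we find the optimal exponent of this modulus. The modulus is
linear for all admissible data if and only if the measure is finite. It is also linear
for stable-like measures when the jump coefficient is regular in the mark. For data
which are only Lipschitz, joint Lipschitz continuity holds for all such data if and
only if the jumps have finite variation. The proofs combine a change of time, a
Bernstein-type maximum principle and a contraction of the small jumps.
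\end{abstract}

\section{Introduction}

This paper deals with the regularity, in time and space together, of viscosity
solutions of the Hamilton-Jacobi-Bellman (HJB) equation
\begin{equation}\label{hjb}
\left\{
\begin{aligned}
&\partial_tV+\inf_{u\in U}\Big\{(\mathcal L^u+B^u)V
+f\big(t,x,V,\sigma^TD_xV,V(t,x+\beta(t,x,u,\cdot))-V(t,x),u\big)\Big\}=0,\\
&V(T,\cdot)=\Phi,
\end{aligned}
\right.
\end{equation}
on $[0,T]\times\R^d$. Here $U$ is a compact metric space, $\Pi$ is a L\'evy measure
on $E=\R^n\setminus\{0\}$, and
\begin{align*}
\mathcal L^u\varphi(x)&=\tfrac12\tr\big(\sigma\sigma^T(t,x,u)D^2\varphi(x)\big)
+b(t,x,u)\cdot D\varphi(x),\\
B^u\varphi(x)&=\int_E\big[\varphi(x+\beta(t,x,u,e))-\varphi(x)
-\beta(t,x,u,e)\cdot D\varphi(x)\big]\Pi(\mathrm de).
\end{align*}
Both operators may be degenerate. For $\Pi(E)<\infty$, Jing \cite{Ji} proved that $V$
is Lipschitz and semiconcave on $[0,T-\delta]\times\R^d$ for every $\delta>0$. The case
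in which one only knows that $\int_E(1\wedge|e|^2)\Pi(\mathrm de)<\infty$ is stated
there as an open problem.

We answer this question. For \emph{every} L\'evy measure, with semiconcave $f,\Phi$
and $C^{1,1}$ coefficients as in \cite{Ji}, we prove that
\begin{equation}\label{lip}
|V(t_0,x_0)-V(t_1,x_1)|\le C\big(|x_0-x_1|+|\sqrt{T-t_0}-\sqrt{T-t_1}|\big)
\end{equation}
on all of $[0,T]\times\R^d$, and that on $[0,T-\delta]\times\R^d$
\begin{equation}\label{sc}
\lambda V(t_0,x_0)+(1-\lambda)V(t_1,x_1)-V(t_\lambda,x_\lambda)
\le C_\delta\,\lambda(1-\lambda)\,r\,\Omega(r).
\end{equation}
Here $\lambda\in[0,1]$, $(t_\lambda,x_\lambda)=\lambda(t_0,x_0)+(1-\lambda)(t_1,x_1)$,
$r=|t_0-t_1|+|x_0-x_1|$, and $\Omega$ is an explicit function determined by $\Pi$, with
$\Omega(0+)=0$. Thus $V$ is semiconcave with modulus $C_\delta\Omega$ in the sense of
\cite{CaS}. For finite $\Pi$ the modulus is linear, so we recover the semiconcavity
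theorem of \cite{Ji}, now with the sharp constant $C_\delta=C\delta^{-3/2}$.
We also prove the following statements, where the negative ones are for $d\ge2$.
\begin{itemize}
\item If $\Pi(|e|\ge a)$ is of order $a^{-\alpha}$ as $a\to0$, the best exponent in a
modulus $r^\gamma$ is
\[
\gamma_\alpha=1-\frac\alpha2\quad(0<\alpha\le1),\qquad
\gamma_\alpha=\frac1\alpha-\frac12\quad(1\le\alpha<2).
\]
For $\alpha=1$ our upper bound contains an additional logarithmic factor.
\item For every infinite $\Pi$ there are data for which no linear modulus exists.
So the semiconcavity theorem of \cite{Ji} cannot be extended word for word.
\item A linear modulus does exist for stable, tempered stable and variance gamma
measures, among others, if $\beta$ is regular in $|e|$.
\item For data which are only Lipschitz, \eqref{lip} holds for all such data if and
only if $\int_E(1\wedge|e|)\Pi(\mathrm de)<\infty$.
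\end{itemize}

Lipschitz continuity in $x$ and $\frac12$-H\"older continuity in $t$ are classical
for equations of this kind; see Pham \cite{Ph} and Jakobsen and Karlsen \cite{JK1}.
Without jumps, semiconcavity in $x$ was proved analytically by Ishii and Lions
\cite{IL}. Joint regularity in that case was obtained through a time change by Buckdahn,
Cannarsa and Quincampoix \cite{BCQ} and by Buckdahn, Huang and Li \cite{BHL}.
Mou \cite{Mo} extended the method of \cite{IL} to stationary nonlocal equations with
general L\'evy measures. Feleqi treated running costs independent of $V$ and data with
general moduli, obtaining semiconcavity in $x$ \cite{F1} and then in $(t,x)$ \cite{F2}.
As far as we know, the latter result also relies on the finiteness of $\Pi$.
The moduli in those papers come from the data, whereas ours is produced by the small jumps.

Equation \eqref{hjb} is the dynamic programming equation for a controlled jump
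diffusion whose cost is given by a backward stochastic differential equation
\cite{BBP,LP,Ji}. A linear change of time multiplies the jump intensity by a constant
$c$. In \cite{Ji} this is undone by Kulik's change of probability. For infinite $\Pi$
and $c\neq1$, however, the Poisson laws with intensities $\Pi$ and $c\Pi$ are mutually singular.

We keep the time change of \cite{BCQ,BHL,Ji}, but work with the equation itself. Our main
observation is that, on a function which is semiconcave in $x$, making the small jumps
\emph{rarer} can be compared with making them \emph{shorter}. The remaining jumps are
controlled by a convex function of the difference of two values of $V$, which we add to
the three-point function of \cite{IL,Mo}. This is a finite-difference form of
Bernstein's device; for nonlocal versions of that device see \cite{CDV,RTW}.
Deforming the marks in order to change the intensity, as we do for stable-like
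measures, is an idea that goes back to Bismut \cite{Bi}.

Section 2 presents the maximum principle and applies it to Lipschitz continuity.
Section 3 treats semiconcavity. The proofs of the technical lemmas and the
construction of the examples are collected in the Appendix.

\section{Lipschitz Continuity}

We fix constants $K\ge1$ and $\vartheta\in[0,1)$, and a Borel weight
$\ell:E\to(0,1]$ with $\int\ell^2\dP\le K$. The standard choice is $\ell(e)=1\wedge|e|$.
For finite $\Pi$ one may take $\ell\equiv1$. The norm of $L^2(\Pi)$ is written $\|\cdot\|$.
Unless stated otherwise, $C$ is a constant depending only on $d,T,K,\vartheta$.

The coefficients $b,\beta$ take values in $\R^d$ and $\sigma$ in $\R^{d\times d}$. The real
function $f$ is defined on $[0,T]\times\R^d\times\R\times\R^d\times L^2(\Pi)\times U$.
All of them are continuous in $u$, and $\beta$ is Borel in $e$. The following two
conditions hold throughout, uniformly in $u$.

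\medskip\noindent\textbf{(A1)} The functions $b$, $\sigma$ and
$\beta(\cdot,e)/\ell(e)$, $e\in E$, are bounded by $K$ and $K$-Lipschitz in $(t,x)$.

\medskip\noindent\textbf{(A2)} The functions $f,\Phi$ are bounded by $K$, $\Phi$ is
$K$-Lipschitz, and
\[
f(t,x,y,z,p,u)-f(t',x',y',z',p',u)\le K(|t-t'|+|x-x'|+|y-y'|+|z-z'|)+\cN(p-p'),
\]
where $\cN(p)=\int\ell\,(Kp^++\vartheta p^-)\dP$.

\medskip
The functional $\cN$ is sublinear and $\cN(p)\le C\|p\|$. The condition on $p$ follows
from hypothesis (H5) of \cite{Ji}. Unlike \cite{Ji}, we use it in this section as well.

In what follows $V$ is any bounded continuous viscosity solution of \eqref{hjb}, for
instance the value function considered in \cite{Ji}. This means that $V(T,\cdot)=\Phi$
and that, whenever $\varphi\in C_b^\infty$ and $V-\varphi$ has a global maximum
(minimum) equal to zero at a point of $(0,T)\times\R^d$, the left-hand side of the
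equation, evaluated there on $\varphi$, is nonnegative (nonpositive).

A function $\phi$ is called \emph{$K'$-semiconcave} if
$\lambda\phi(a)+(1-\lambda)\phi(a')-\phi(\lambda a+(1-\lambda)a')
\le K'\lambda(1-\lambda)|a-a'|^2$ for all $a,a'$ and $\lambda\in[0,1]$. We put
\[
\omega(h)=\inf\Big\{\eta>0:\ h\int\min\Big(\frac\ell\eta,\frac{\ell^2}{\eta^2}\Big)\dP\le1\Big\}.
\]
This quantity appears in the $L^1$ estimates of Marcus and Rosi\'nski \cite{MR}
for infinitely divisible laws. The main result of the section is as follows.

\begin{theorem}\label{thm:lip}
Assume {\rm(A1)} and {\rm(A2)}.

{\rm(i)} For all $(t_0,x_0),(t_1,x_1)\in[0,T]\times\R^d$,
\[
|V(t_0,x_0)-V(t_1,x_1)|\le
C\big(|x_0-x_1|+|\sqrt{T-t_0}-\sqrt{T-t_1}|+\omega(|t_0-t_1|)\big).
\]

{\rm(ii)} If $V(t,\cdot)$ is $K'$-semiconcave for every $t$, then \eqref{lip} holds,
with $C$ depending also on $K'$.
\end{theorem}

\begin{remark}\label{rem:omega}
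For $\alpha\in[1,2]$ we have $\min(a,a^2)\le a^\alpha$, and hence
$\omega(h)\le(h\int\ell^\alpha\dP)^{1/\alpha}$. In particular $\omega(h)\le C\sqrt h$
always, and $\omega(h)=O(h)$ if $\int\ell\dP<\infty$. If
$\Pi(\ell\ge a)\le Ka^{-\alpha}$ with $1<\alpha<2$, integrating the tail gives
$\omega(h)=O(h^{1/\alpha})$. In Section 3 we show that the assumption in (ii) holds for
semiconcave data, whatever $\Pi$ is.
\end{remark}

The term $\omega$ cannot be removed from (i), even away from the terminal time.
The next proposition is proved in the Appendix.

\begin{proposition}\label{prop:lip}
Let $d\ge2$, $\ell=1\wedge|e|$, $t_\circ\in(0,T)$ and $\int\ell\dP=\infty$. There are
continuous data satisfying {\rm(A1)} and {\rm(A2)}, with $b=\sigma=f=0$ and no control,
and a solution $V$ which is Lipschitz in no neighbourhood of $(t_\circ,0)$.

If $\liminf_{a\to0}a^\alpha\Pi(\ell\ge a)>0$ for some $\alpha\in(1,2)$, the data can be
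chosen so that $V$ is H\"older continuous with an exponent larger than $1/\alpha$ in no
such neighbourhood.
\end{proposition}

We now introduce our tools. We reverse time by setting $v(t,x)=V(T-t,x)$, and we
reverse time in the coefficients without renaming them.

Let $(t,x)\in(0,T)\times\R^d$. We call $(a,q,X)$ an \emph{upper (lower) jet} at $(t,x)$
if it consists of the derivatives $(\partial_t,D_x,D_x^2)$ at $(t,x)$ of a quadratic
polynomial which locally touches $v$ from above (below) at that point. For such a jet we write
\begin{gather*}
J(h)=v(t,x+h)-v(t,x),\qquad I(h)=J(h)-q\cdot h,\\
H^u=\tfrac12\tr(\sigma\sigma^TX)+b\cdot q+\int I(\beta)\dP
+f\big(t,x,v(t,x),\sigma^Tq,J(\beta),u\big),
\end{gather*}
where $b,\sigma,\beta$ are evaluated at $(t,x,u)$.

The next two lemmas are variants of known facts about nonlocal viscosity solutions
\cite{BI,CS,JK2}. We need them for a general dependence of $f$ on $p$ and for nonlinear
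combinations of values of $v$, so we prove them in the Appendix.

\begin{lemma}\label{lem:jet}
For an upper jet, $I(\beta)\in L^1(\Pi)\cap L^2(\Pi)$ and $a\le H^u$ for every $u\in U$.
For a lower jet, there is $u\in U$ such that $I(\beta)\in L^1(\Pi)\cap L^2(\Pi)$ and
$a\ge H^u$.
\end{lemma}

Let $\cI$ be a finite set with a distinguished element $*$. Let $\tau>0$ and $c_i>0$
satisfy $c_i\tau\le T$ for $i\in\cI$. Let $G\in C^2(\R^{\cI})$ be convex with bounded
gradient, with $\partial_*G\le-\frac12$ and $\partial_iG\ge\frac12$ for $i\ne*$.
For a nonnegative $\Psi\in C^2([0,\tau]\times(\R^d)^{\cI})$ set
\begin{equation}\label{F}
F(s,x)=G\big((v(c_is,x_i))_{i\in\cI}\big)-\Psi(s,x).
\end{equation}

\begin{lemma}\label{lem:max}
Suppose that $F(0,\cdot)\le0$ and $\sup F>0$. For every $\iota>0$ there exist
$s\in(0,\tau)$, $x\in(\R^d)^{\cI}$, $y\in\R^{\cI}$, $u\in U$, and jets $(a_i,q_i,X_i)$
at points $(\bar t_i,\bar x_i)$, lower for $i=*$ and upper otherwise, with the following
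properties. Give the index $i$ to all quantities associated with the $i$-th jet and with $u$,
evaluate $\Psi$ and its derivatives at $(s,x)$, and put
\[
\mu_i=\partial_iG(y),\qquad R(h)=\Psi(s,x+h)-\Psi-D\Psi\cdot h .
\]
Then $I_i(\beta_i)\in L^1(\Pi)\cap L^2(\Pi)$ and, for all $h\in(\R^d)^{\cI}$:
\begin{itemize}
\item[\rm(a)] $|\bar t_i-c_is|+|\bar x_i-x_i|+|v(\bar t_i,\bar x_i)-y_i|\le\iota$
and $\Psi<G(y)$;
\item[\rm(b)] $\partial_s\Psi+K(G(y)-\Psi)\le\sum_i\mu_ic_iH_i+\iota$;
\item[\rm(c)] $|\sum_i\mu_iq_i\cdot h_i-D\Psi\cdot h|\le\iota|h|$;
\item[\rm(d)] $\sum_i\mu_iX_ih_i\cdot h_i
+\sum_{i,j}\partial_{ij}G(y)(q_i\cdot h_i)(q_j\cdot h_j)\le D^2\Psi\,h\cdot h+\iota|h|^2$;
\item[\rm(e)] $G\big(y+(J_i(h_i))_i\big)-G(y)-\sum_i\mu_iq_i\cdot h_i\le R(h)+\iota|h|^2$.
\end{itemize}
\end{lemma}

We abbreviate $z_i=\sigma_i^Tq_i$ and $p_i=J_i(\beta_i)$, and we denote the last term
of $H_i$ by $f_i$.

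The comparison between rarer and shorter jumps is the following. If $v(t,\cdot)$ is
$K'$-semiconcave, every upper jet satisfies
\begin{equation}\label{short}
\theta I(h)\le I(\theta h)+K'\theta(1-\theta)|h|^2\quad(0\le\theta\le1),
\qquad I(h)\le K'|h|^2 .
\end{equation}
The first inequality is semiconcavity on the segment $[x,x+h]$. The second follows on
dividing by $\theta$ and letting $\theta\to0$. Together they show that
$I(\theta\beta)$ is integrable whenever $I(\beta)$ is, even if $\theta$ depends on $e$.

\begin{lemma}\label{lem:two}
Let $\tau\in(0,T]$ and $c\in[\frac12,2]$ with $c\tau\le T$, and put $\ep=|c-1|$. Then
\[
v(c\tau,x)-v(\tau,x')\le C\big(|x-x'|+\ep\sqrt\tau+\omega(\ep\tau)\big).
\]
Under the assumption of Theorem \ref{thm:lip}{\rm(ii)} the last term may be omitted,
with $C$ depending also on $K'$.
\end{lemma}

\begin{proof}
Let $\eta>\ep\sqrt\tau+\omega(\ep\tau)$ for the first assertion, and
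$\eta>\ep\sqrt\tau$ for the second. Take $\cI=\{+,*\}$, $c_+=c$, $c_*=1$ and
\[
G(y)=y_+-y_*,\qquad \psi=(|x_+-x_*|^2+\eta^2)^{1/2},\qquad\Psi=Ke^{\Lambda s/\tau}\psi .
\]
Then $F(0,\cdot)\le0$. It suffices to show that $F\le0$ when $\Lambda$ is a large constant.
Suppose not, and apply Lemma \ref{lem:max} with $\iota=\eta$.

With $\Delta h=h_+-h_*$ we have
\begin{equation}\label{psi2}
|D\Psi\cdot h|\le\frac\Psi\psi|\Delta h|,\qquad
R(h)\le\frac\Psi\psi\min\Big(2|\Delta h|,\frac{|\Delta h|^2}{\psi}\Big).
\end{equation}
Note that $\ep\le\psi/\sqrt\tau$ and $\tau\le T$. Hence the pair $(cb_+,b_*)$ and the
pairs of corresponding columns of $(\sqrt c\,\sigma_+,\sigma_*)$ and of
$(\sigma_+,\sigma_*)$ satisfy $|\Delta h|\le C\psi/\sqrt\tau$. By (c) and (d), the drift
and diffusion terms in $cH_+-H_*$ are at most $C\Psi/\tau$, and
$|z_+-z_*|\le C\Psi/\tau$. It remains to estimate
\[
\Sigma=c\int I_+(\beta_+)\dP-\int I_*(\beta_*)\dP+cf_+-f_* .
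\]

Let $k=\beta_+$ for the first assertion and $k=(c\wedge1)\beta_+$ for the second. Put
$Q=I_+(k)-I_*(\beta_*)$, and let $\tilde f_+$ be $f_+$ with $p_+$ replaced by $J_+(k)$.
Since $|k-\beta_*|\le C\ell\psi/\sqrt\tau$, properties (e) and (c) give
\[
Q\le C\ell^2\Psi/\tau,\qquad |J_+(k)-p_*-Q|\le C\ell\Psi/\tau .
\]
Also $\int Q\dP+\cN(Q)\le(1+K)\int Q^+\dP$ and $|y_+-y_*|=(G(y)-\Psi)+\Psi$. Thus (A2) yields
\[
S:=\int Q\dP+\tilde f_+-f_*\le K(G(y)-\Psi)+C\Psi/\tau .
\]

For the first assertion we write $\Sigma\le(c\wedge1)S+K\ep+\ep\int Q'\dP$, where
$Q'=I_+(\beta_+)$ if $c\ge1$ and $Q'=-I_*(\beta_*)$ if $c<1$. Apply (e) with one
component of $h$ equal to zero. By \eqref{psi2} and $\eta>\omega(\ep\tau)$,
\[
\ep\int Q'\dP\le C\ep\,\frac\Psi\psi\int\min(\ell,\ell^2/\eta)\dP+C\iota
\le C\,\frac\Psi\psi\,\frac\eta\tau+C\iota\le C\Psi/\tau .
\]
For the second assertion, \eqref{short} gives $cI_+(\beta_+)\le I_+(k)+C\ep\ell^2$.
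The first assertion with $c=1$ shows that $v$ is Lipschitz in $x$, so
$|f_+-\tilde f_+|\le C\ep$. Hence $\Sigma\le S+C\ep$.

In both cases (b) becomes $\Lambda\Psi/\tau\le C\Psi/\tau$ with $C$ independent of
$\Lambda$. This is false for $\Lambda>C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Lemma \ref{lem:two} with $c=1$ gives the estimate in $x$. Let $0\le s_0<s_1\le T$.
If $s_1\le2s_0$, apply the lemma with $(\tau,c\tau)=(s_0,s_1)$ and with
$(\tau,c\tau)=(s_1,s_0)$. In both cases $\ep\tau=s_1-s_0$ and
$\ep\sqrt\tau\le3(\sqrt{s_1}-\sqrt{s_0})$, which gives the required bound.

In particular $|v(s,x)-v(s/2,x)|\le C\sqrt s$, and summing over dyadic times we get
$|v(s,x)-\Phi(x)|\le C\sqrt s$. For $s_1>2s_0$ this implies
$|v(s_1,x)-v(s_0,x)|\le C\sqrt{s_1}\le C(\sqrt{s_1}-\sqrt{s_0})$.
\end{proof}

\section{Semiconcavity}

We now add second order conditions on the data, again uniform in $u$.

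\medskip\noindent\textbf{(A3)} The function $\Phi$ is $K$-semiconcave, and $f$ is
$K$-semiconcave in $(t,x,y,z,p)$. The functions $b$, $\sigma$ and
$\beta(\cdot,e)/\ell(e)$ are differentiable in $(t,x)$ with $K$-Lipschitz gradients.

\medskip
For finite $\Pi$ and $\ell\equiv1$, conditions (A1)--(A3) follow from (H1)--(H5) of
\cite{Ji}, with the bounds on $\beta$ understood uniformly in $e$, as in the proofs there.
The next condition is needed only for the last part of the theorem. It says that a
change of intensity can be produced, up to a square integrable error, by a deformation
of the marks along which $\beta$ is regular.

\medskip\noindent\textbf{(A4)} For $c\in[\frac12,2]$ there are bimeasurable bijections
$\theta_c$ of $E$ and Borel functions $\phi_c$ such that $\theta_1=\mathrm{id}$,
$\phi_1=0$ and $\Pi\circ\theta_c^{-1}=(c+\phi_c)\Pi$. For each $e$, the maps
\[
c\mapsto\phi_c(e),\qquad c\mapsto\ell(\theta_c^{-1}e),\qquad
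(c,t,x)\mapsto\beta(t,x,u,\theta_ce)
\]
have gradients which are bounded by $K\ell(e)$ and $K\ell(e)$-Lipschitz.

\medskip
For a Borel set $A\subset E$ of finite measure we put
\begin{equation}\label{Nm}
N=\Pi(A),\qquad m=\int_A\ell\dP,\qquad
\varsigma=\Big(\int_{E\setminus A}\ell^2\dP\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:semi}
Assume {\rm(A1)--(A3)}. Then \eqref{lip} holds on $[0,T]\times\R^d$. Moreover, let
$(t_0,x_0),(t_1,x_1)\in[0,T]\times\R^d$ and $\lambda\in(0,1)$ with $\tau=T-t_\lambda>0$.
Write $\sft=|t_0-t_1|$, $\sfx=|x_0-x_1|$ and
\[
\mathcal D=\frac{\lambda V(t_0,x_0)+(1-\lambda)V(t_1,x_1)-V(t_\lambda,x_\lambda)}
{\lambda(1-\lambda)} .
\]

{\rm(i)} For every $A$ of finite measure, with $C$ independent of $A$,
\begin{equation}\label{main}
\mathcal D\le C\Big\{\sfx^2+\frac{\sft^2}{\tau^{3/2}}
+\frac{\sft}{\sqrt\tau}\Big[\sqrt N\Big(\sfx+\frac{\sft}{\sqrt\tau}+m\,\sft\Big)
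+\varsigma\Big]\Big\}.
\end{equation}

{\rm(ii)} If $\Pi(E)\le K$, or if {\rm(A4)} holds, then
$\mathcal D\le C(\sfx^2+\tau^{-3/2}\sft^2)$.
\end{theorem}

\begin{corollary}\label{cor}
Under {\rm(A1)--(A3)}, inequality \eqref{sc} holds with $C_\delta=C\delta^{-3/2}$ and
\[
\Omega(r)=\inf_A\big\{r(1+\sqrt N)(1+m)+\varsigma\big\},
\]
and $\Omega(0+)=0$. If $\Pi(\ell\ge a)\le Ka^{-\alpha}$ for all $a\in(0,1]$ and some
$\alpha\in(0,2)$, then as $r\to0$ we have $\Omega(r)=O(r^{\gamma_\alpha})$ for
$\alpha\ne1$ and $\Omega(r)=O(\sqrt{r|\log r|})$ for $\alpha=1$.
\end{corollary}

\begin{proof}
The first claim is immediate from \eqref{main}. For $A=\{\ell\ge a\}$ we have $N<\infty$,
and $\varsigma\to0$ as $a\to0$. Hence $\Omega(0+)=0$. Under the tail bound,
$N=O(a^{-\alpha})$ and $\varsigma=O(a^{1-\alpha/2})$, while $m$ is $O(1)$, $O(|\log a|)$
or $O(a^{1-\alpha})$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.
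Take $a=r$, $a=r|\log r|$ and $a=r^{1/\alpha}$, respectively.
\end{proof}

The exponents $\gamma_\alpha$ are optimal, and part (ii) of the theorem needs its
additional assumption. The proof of the next proposition is in the Appendix.

\begin{proposition}\label{prop:semi}
Let $d\ge2$, $\ell=1\wedge|e|$, $t_\circ\in(0,T)$ and $\Pi(E)=\infty$. There are
continuous data satisfying {\rm(A1)--(A3)}, with $b=\sigma=f=0$ and no control, and a
solution $V$ which is semiconcave with a linear modulus in no neighbourhood of $(t_\circ,0)$.

If $\liminf_{a\to0}a^\alpha\Pi(\ell\ge a)>0$ for some $\alpha\in(0,2)$, the data can be
chosen so that the same is true of every modulus $O(r^\gamma)$ with $\gamma>\gamma_\alpha$.
\end{proposition}

\begin{remark}\label{rem:A4}
Condition (A4) covers the usual models of infinite activity. Write $e=r\hat e$ with
$r=|e|$. Suppose that, near the origin,
\[
\Pi(\mathrm de)=\mathsf k(r,\hat e)\,r^{-1-\alpha}\,\mathrm dr\,\mathsf S(\mathrm d\hat e),
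\qquad 0\le\alpha<2,
\]
where $\mathsf S$ is any finite measure on the sphere. Suppose also that $\mathsf k$ and
$\beta$ are $C^2$ in $(t,x,r)$ there, and that
\[
\mathsf k,\quad 1/\mathsf k,\quad \partial_r\mathsf k,\quad r\partial_r^2\mathsf k,\quad
\partial_r\beta,\quad r\partial_r^2\beta,\quad \partial_r\nabla_{t,x}\beta
\]
are bounded. If (A1)--(A3) hold with the weight $1\wedge|e|$, then (A1)--(A4) hold for
suitable $\ell$ and $K$, as we check in the Appendix. This includes stable, cylindrical
stable, tempered stable and variance gamma noise. No nondegeneracy of $\beta$ is required.
\end{remark}

\begin{remark}
The powers of $T-t$ in \eqref{lip} and in Theorem \ref{thm:semi}(ii) are sharp. This is
shown by a bounded version of the example of \cite{BCQ}. For $d=1$, $\sigma=1$,
$b=\beta=f=0$ and $\Phi(x)=\sqrt{1+x^2}-|x|$, the function
$V(t,0)+\sqrt{2(T-t)/\pi}$ is smooth on $[0,T]$.
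\end{remark}

The proof of Theorem \ref{thm:semi} uses two changes of time. We treat together the
\emph{general case}, where $(N,m,\varsigma)$ is given by \eqref{Nm}, and the
\emph{case} (A4), where we set $(N,m,\varsigma)=(1,1,0)$.

Let $\cI=\{+,-,*\}$, $\lambda_+=1-\lambda$ and $\lambda_-=\lambda$. Fix
$0\le\ep\le\ep_0:=(1-\vartheta)/2$, put
\[
c_\pm=1\pm\lambda_\pm\ep,\qquad c_*=1,
\]
and let $\tau>0$ satisfy $c_+\tau\le T$. For any triple $h=(h_+,h_-,h_*)$ we write
\[
\Delta h=h_+-h_-,\qquad
\Delta^2h=\frac{\lambda h_++(1-\lambda)h_--h_*}{\lambda(1-\lambda)}
=\frac{h_+-h_*}{\lambda_+}+\frac{h_--h_*}{\lambda_-}.
\]
Thus $\Delta c=\ep$ and $\Delta^2c=0$. We choose parameters $\rho>0$, $\kappa$ and $\eta$ with
\begin{equation}\label{par}
\rho\ge\ep\sqrt\tau+\ep m\tau,\qquad
\kappa=\frac{96K}{1-\vartheta}+\frac{\ep\sqrt{N\tau}}\rho,\qquad
\eta=(\ep^2+\ep\varsigma)\sqrt\tau .
\end{equation}
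For $x\in(\R^d)^{\cI}$ put $\xi=\Delta x$, $\zeta=\Delta^2x$ and $P=|\xi|^2+\rho^2$.
With constants $M,\Lambda\ge1$ to be fixed later, define
\begin{gather*}
\psi=(|\zeta|^2+\kappa^2P^2+\eta^2)^{1/2},\qquad \Psi=Me^{\Lambda s/\tau}\psi,\\
G(y)=\Delta^2y+\kappa^{-1}g(\kappa\Delta y),\qquad g(a)=\tfrac12\big(\sqrt{1+a^2}-1\big).
\end{gather*}
The function $g$ is convex and nonnegative, $|g'(a)|\le\frac12(1\wedge|a|)$, and
$g''\ge\frac16$ on $[-1,1]$. Hence $G$ is admissible in Lemma \ref{lem:max}, with
\begin{equation}\label{mu}
\mu_\pm=\frac1{\lambda_\pm}\pm\gamma,\qquad \gamma:=g'(\kappa\Delta y),\qquad
\sum_i\mu_ih_i=\Delta^2h+\gamma\Delta h .
\end{equation}
We shall repeatedly use $\kappa P\le\psi\le\Psi$, $\ep\le\sqrt{P/\tau}$ and $\tau\le T$.

In the next three lemmas we assume:
\begin{equation}\label{boot}
\text{either $\ep=0$, or $v(t,\cdot)$ is $C$-semiconcave for all $t$.}
\end{equation}
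The case $\ep=0$ will itself establish the second alternative. The first two lemmas
concern the objects provided by Lemma \ref{lem:max} for
\begin{equation}\label{iota}
\iota=\min\{1,(\lambda(1-\lambda)\rho)^2\}.
\end{equation}
We say that a triple $h$ has \emph{size} $a$ if $|\Delta h|\le a\sqrt{P/\tau}$ and
$|\Delta^2h|\le a\psi/\sqrt\tau$.

\begin{lemma}\label{lem:size}
For every triple $h$,
\begin{equation}\label{grad}
|D\psi\cdot h|\le|\Delta^2h|+2\kappa\sqrt P\,|\Delta h| .
\end{equation}
If $h$ has size $a$, then
\[
|D\Psi\cdot h|\le3a\Psi/\sqrt\tau,\qquad R(h)\le4a^2\Psi/\tau,\qquad
D^2\Psi\,h\cdot h\le8a^2\Psi/\tau .
\]
The triple $(c_ib_i)$ and the triples of corresponding columns of $(\sigma_i)$ and of
$(\sqrt{c_i}\,\sigma_i)$ have size $C$. The triple $(\beta_i(e))$ has size $C\ell(e)$.
Under {\rm(A4)}, so does $(\beta_i(\theta_{c_i}e))$.
\end{lemma}

\begin{proof}
We have $D\psi\cdot h=(\zeta\cdot\Delta^2h+2\kappa^2P\,\xi\cdot\Delta h)/\psi$, which
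gives \eqref{grad}. By the triangle inequality and the concavity of the square root,
\begin{align*}
\psi(x+h)&\le\big|\big(\zeta+\Delta^2h,\ \kappa(P+2\xi\cdot\Delta h),\ \eta\big)\big|
+\kappa|\Delta h|^2\\
&\le\psi+D\psi\cdot h+\frac{|\Delta^2h|^2}{2\psi}+3\kappa|\Delta h|^2 .
\end{align*}
The three bounds follow, the last one by scaling $h$.

After division by $\ell(e)$ where appropriate, each listed triple has the form
$h_i=Y(c_i,\bar t_i,\bar x_i)$, where $\nabla Y$ is bounded by $C$ and $C$-Lipschitz.
By (a), \eqref{iota} and Taylor's formula,
\[
|\Delta h|\le C(\ep+|\xi|+\rho),\qquad |\Delta^2h|\le C(\ep^2+|\xi|^2+|\zeta|+\rho^2).
\]
It remains to use $\ep\le\sqrt{P/\tau}$ and $\ep^2\le\eta/\sqrt\tau$.
\end{proof}

The next lemma replaces Kulik's transformation. A fraction $w:=\vartheta\ell$ of the
jumps is left untouched, in order to absorb the dependence of $f$ on $p$.

\begin{lemma}\label{lem:split}
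There are Borel functions $k_\pm:E\to\R^d$ and $j:E\to\R$ such that $I_\pm(k_\pm)$ is
integrable and
\begin{equation}\label{split}
c_\pm\int I_\pm(\beta_\pm)\dP\le
\int\big[(w\pm\lambda_\pm j)I_\pm(\beta_\pm)+(1-w)I_\pm(k_\pm)\big]\dP
+C\lambda_\pm\frac{\eta}{\sqrt\tau}.
\end{equation}
They satisfy
\[
|k_\pm-\beta_\pm|\le C\ep\ell,\qquad \|j\|\le C\ep\sqrt N,\qquad
\int|j|\,\ell\dP\le C\ep m .
\]
Moreover, with $k_*=\beta_*$, the triple $k(e)$ has a size $a(e)$ with $\|a\|\le C$.
\end{lemma}

\begin{proof}
If $\ep=0$, take $k=\beta$ and $j=0$. Now let $\ep>0$.

\emph{General case.} Take $j=\ep1_A$ and $k_+=\beta_+$. Put $k_-=\beta_-$ on $A$, and
\[
k_-=\theta\beta_-,\qquad\theta=1-\frac{\lambda_-\ep}{1-w}\in[\tfrac12,1],
\qquad\text{on }E\setminus A .
\]
On $A$ the integrands on the two sides of \eqref{split} coincide. On $E\setminus A$ we
have $c_--w=(1-w)\theta$, so \eqref{short} gives
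\begin{align*}
(c_+-1)I_+(\beta_+)&\le C\lambda_+\ep\ell^2,\\
(c_--w)I_-(\beta_-)&\le(1-w)I_-(k_-)+C\lambda_-\ep\ell^2 .
\end{align*}
Since $\ep\varsigma^2\le C\ep\varsigma\le C\eta/\sqrt\tau$, this proves \eqref{split}.

Next, $|\Delta(k-\beta)|+|\Delta^2(k-\beta)|\le C\ep\ell1_{E\setminus A}$ and
$\ep\varsigma\le\psi/\sqrt\tau$. So we may take
$a=C\ell+C\varsigma^{-1}\ell1_{E\setminus A}$. If $\varsigma=0$, then $E\setminus A$ is
null and we may assume $A=E$.

\emph{Case} (A4). Take $k_\pm=\beta_\pm\circ\theta_{c_\pm}$. Then
$|k_\pm-\beta_\pm|\le C\ep\ell$, and $a=C\ell$ is a size by Lemma \ref{lem:size}. Put
\[
j_c=c-w-(1-w\circ\theta_c^{-1})(c+\phi_c)=(w\circ\theta_c^{-1})(c+\phi_c)-w-\phi_c .
\]
A change of variables gives the identity
\[
c_\pm\int I_\pm(\beta_\pm)\dP=\int\big[(w+j_{c_\pm})I_\pm(\beta_\pm)+(1-w)I_\pm(k_\pm)\big]\dP .
\]
By (A4), $j_1=0$ and $\partial_cj_c$ is bounded by $C\ell$ and $C\ell$-Lipschitz in $c$.
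Thus $j=\ep\,\partial_cj_c|_{c=1}$ satisfies $|j|\le C\ep\ell$ and
$|j_{c_\pm}\mp\lambda_\pm j|\le C\lambda_\pm\ep^2\ell$. Since $v$ is Lipschitz in $x$, we have
$|I_\pm(\beta_\pm)|\le C\ell$, and \eqref{split} follows.
\end{proof}

We come to the key estimate.

\begin{lemma}\label{lem:three}
There are $M$ and $\Lambda$, depending only on $d,T,K,\vartheta$, for which the function
$F$ in \eqref{F} is nonpositive.
\end{lemma}

\begin{proof}
By (A2) and (A3), $F(0,x)\le K|\xi|^2+K|\zeta|+\kappa K^2|\xi|^2-M\psi\le0$ if $M\ge3K^2$.
Suppose that $\sup F>0$, and apply Lemma \ref{lem:max} with $\iota$ as in \eqref{iota}.
No constant below depends on $M$, $\Lambda$ or $\kappa$.

\emph{Step 1: first differences.} By Theorem \ref{thm:lip}(i) and Remark \ref{rem:omega},
\[
|q_i|\le C,\qquad|p_i|\le C\ell,\qquad
|v(\bar t_i,\cdot)-v(c_is,\cdot)|\le C\sqrt\iota\le C\lambda(1-\lambda)\rho .
\]
Also $|v(c_\pm s,\cdot)-v(s,\cdot)|\le C\lambda_\pm\ep\sqrt\tau$. This is trivial for $\ep=0$,
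and otherwise follows from \eqref{boot} and Theorem \ref{thm:lip}(ii). Finally,
$|x_\pm-x_*|\le\lambda_\pm(|\xi|+|\zeta|)$ and $|\Delta\beta|\le C(|\xi|+\ep s+\iota)\le C\sqrt P$.
Hence there is a constant $C_0\ge1$ such that, for all $e$,
\[
|\Delta y|+|\Delta p(e)|\le C_0\sqrt P,\qquad G(y)\le C_0(|\zeta|+\sqrt P).
\]
On the other hand, $G(y)>\Psi\ge\frac M2(|\zeta|+\kappa P)$. We fix
$M=\max(3K^2,2C_0^2)$ and obtain $\kappa\sqrt P\le1/C_0$. Therefore
\begin{equation}\label{small}
\kappa(|\Delta y|+|\Delta p(e)|)\le1,\qquad|\gamma|\le C\kappa\sqrt P .
\end{equation}
We now estimate the terms of $\sum_i\mu_ic_iH_i$. Put $W^2=|\Delta z|^2+\|\Delta p\|^2$.

\emph{Step 2: drift and diffusion.} Apply (c) to $(c_ib_i)$ and (d) to the columns of
$(\sqrt{c_i}\,\sigma_i)$. By Lemma \ref{lem:size} and $g''(\kappa\Delta y)\ge\frac16$,
\begin{equation}\label{loc}
\begin{aligned}
\sum_i\mu_ic_i\big[\tfrac12\tr(\sigma_i\sigma_i^TX_i)+b_i\cdot q_i\big]
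&\le C\frac\Psi\tau-\frac\kappa{12}\big|\sqrt{c_+}z_+-\sqrt{c_-}z_-\big|^2\\
&\le C\frac\Psi\tau-\frac\kappa{24}|\Delta z|^2 .
\end{aligned}
\end{equation}
The last step uses $|z_\pm|\le C$ and $\kappa\ep^2\le\psi/\tau$.

\emph{Step 3: jumps.} Put $Q=\sum_i\mu_iI_i(\beta_i)$ and $\tilde Q=\sum_i\mu_iI_i(k_i)$.
Multiply \eqref{split} by $\mu_\pm$ and note that $0<\lambda_\pm\mu_\pm\le\frac32$. We get
\begin{equation}\label{j0}
\sum_i\mu_ic_i\int I_i(\beta_i)\dP\le\int\big[wQ+(1-w)\tilde Q\big]\dP+\int jL\dP+C\frac\Psi\tau,
\end{equation}
where
\begin{align*}
L&=\lambda_+\mu_+I_+(\beta_+)-\lambda_-\mu_-I_-(\beta_-)\\
&=\Delta p+\gamma(\lambda_+p_++\lambda_-p_-)-\sum_i\mu_iq_i\cdot h_i,
\qquad h=(\lambda_+\beta_+,-\lambda_-\beta_-,0).
\end{align*}
For this $h$ we have $|\Delta h|\le K\ell$ and $|\Delta^2h|=|\Delta\beta|\le C\ell\sqrt P$.
So (c), \eqref{grad} and \eqref{small} give $|L-\Delta p|\le C\ell\kappa\sqrt P\,\Psi/\psi$.
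By \eqref{par}, $\ep\sqrt N\le\kappa\sqrt{P/\tau}$ and $\ep m\le\sqrt P/\tau$. Consequently
\begin{equation}\label{j1}
\int jL\dP\le C\kappa\sqrt{P/\tau}\;W+C\Psi/\tau .
\end{equation}

Next define $\mathcal B(a)=\kappa^{-1}[g(\kappa\Delta y+\kappa a)-g(\kappa\Delta y)]-\gamma a$.
This function is convex and nonnegative, and it vanishes at $0$. Property (e) says that, for
every triple $h$,
\begin{equation}\label{breg}
\sum_i\mu_iI_i(h_i)+\mathcal B\big(J_+(h_+)-J_-(h_-)\big)\le R(h)+\iota|h|^2 .
\end{equation}
Taking $h=\beta$ gives $Q\le C\ell^2\Psi/\tau$. Since $w=\vartheta\ell$, it follows that
\begin{equation}\label{j2}
\int wQ\dP+\cN(Q)=(\vartheta+K)\int\ell\,Q^+\dP\le C\Psi/\tau .
\end{equation}
Now take $h=k$ and put $\tilde p_\pm=J_\pm(k_\pm)$, so that
$|\Delta\tilde p-\Delta p|\le C\ep\ell$. We claim that
\[
\mathcal B(\Delta\tilde p)\ge\frac\kappa{48}|\Delta p|^2-C\kappa\ep^2\ell^2 .
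\]
If $|\Delta\tilde p-\Delta p|>\frac12|\Delta p|$, then $|\Delta p|\le C\ep\ell$ and the claim
follows from $\mathcal B\ge0$. Otherwise $\frac12\Delta p$ lies between $0$ and
$\Delta\tilde p$, and \eqref{small} gives
$\mathcal B(\Delta\tilde p)\ge\mathcal B(\frac12\Delta p)\ge\kappa|\Delta p|^2/48$.
From the claim, \eqref{breg} and Lemmas \ref{lem:size} and \ref{lem:split}, we obtain
\begin{equation}\label{j3}
\int(1-w)\tilde Q\dP\le C\frac\Psi\tau-\frac{(1-\vartheta)\kappa}{48}\|\Delta p\|^2 .
\end{equation}

\emph{Step 4: the function $f$.} By \eqref{mu},
\[
\sum_i\mu_ic_if_i=\Delta^2f+(\gamma+\ep)\Delta f+\ep\gamma(\lambda_+f_++\lambda_-f_-).
\]
Here $|f_\pm|\le K$, $|\Delta f|\le C(\sqrt P+W)$, $|\gamma|\le C\kappa\sqrt P$ and
$\ep\le\sqrt{P/\tau}$. So the last two terms are at most
$C\Psi/\tau+C\kappa\sqrt{P/\tau}\,W$.

The semiconcavity of $f$, followed by (A2), gives
\[
\Delta^2f\le CP+KW^2+K\big(|\zeta|+|\Delta^2y|+|\Delta^2z|\big)+\cN(\Delta^2p),
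\]
where the errors coming from (a) are included in $CP$ by \eqref{iota}. Since $G(y)>0$,
\[
|\Delta^2y|\le G(y)+C\kappa P\le(G(y)-\Psi)+C\Psi .
\]
Furthermore, by \eqref{mu},
\[
\Delta^2z=\sum_i\mu_i\sigma_i^Tq_i-\gamma\Delta z,\qquad
\Delta^2p=Q+\sum_i\mu_iq_i\cdot\beta_i-\gamma\Delta p .
\]
By (c) and Lemma \ref{lem:size}, the two sums are bounded in absolute value by $C\Psi/\tau$
and $C\ell\Psi/\tau$, respectively. Using the sublinearity of $\cN$, we conclude that
\begin{equation}\label{ff}
\sum_i\mu_ic_if_i\le K(G(y)-\Psi)+\cN(Q)+KW^2+C\kappa\sqrt{P/\tau}\;W+C\Psi/\tau .
\end{equation}

\emph{Step 5: conclusion.} Insert \eqref{loc}, \eqref{j0}, \eqref{j1}, \eqref{j2}, \eqref{j3}
and \eqref{ff} into (b). This gives
\[
\Lambda\frac\Psi\tau\le C\frac\Psi\tau+C\kappa\sqrt{P/\tau}\;W
+\Big(K-\frac{(1-\vartheta)\kappa}{48}\Big)W^2 .
\]
By \eqref{par}, the coefficient of $W^2$ is at most $-(1-\vartheta)\kappa/96$. Young's
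inequality then bounds the last two terms together by $C\kappa P/\tau\le C\Psi/\tau$.
Hence $\Lambda\le C$, which is a contradiction for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Take $(x_+,x_-,x_*)=(x_0,x_1,x_\lambda)$, so that $\zeta=0$ and $|\xi|=\sfx$. Since $g\ge0$,
Lemma \ref{lem:three} at $s=\tau$ gives
\begin{equation}\label{fin}
\Delta^2\big(v(c_i\tau,x_i)\big)_{i}\le C\big(\kappa(\sfx^2+\rho^2)+\eta\big).
\end{equation}
First let $\ep=0$ and $\rho\to0$. This shows that $v(\tau,\cdot)$ is $C$-semiconcave for
every $\tau$. Therefore \eqref{lip} follows from Theorem \ref{thm:lip}(ii), and
\eqref{boot} holds for every $\ep$.

We may now assume that $t_0<t_1$. For $\tau=T-t_\lambda$ and $\ep=\sft/\tau$ we have
$c_+\tau=T-t_0$ and $c_-\tau=T-t_1$. So the left-hand side of \eqref{fin} is $\mathcal D$.

If $\ep>\ep_0$, then \eqref{lip} gives
$|v(c_\pm\tau,\cdot)-v(\tau,\cdot)|\le C\lambda_\pm\ep\sqrt\tau$. Together with
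semiconcavity in $x$, this yields
$\mathcal D\le C(\sfx^2+\ep\sqrt\tau)\le C(\sfx^2+\tau^{-3/2}\sft^2)$.

If $\ep\le\ep_0$, choose $\rho=\sfx+\sft/\sqrt\tau+m\sft$, which is allowed by \eqref{par}.
Then \eqref{fin} becomes
\[
\mathcal D\le C\Big(\rho^2+\rho\,\sft\sqrt{N/\tau}+\frac{\sft^2}{\tau^{3/2}}
+\frac{\varsigma\,\sft}{\sqrt\tau}\Big).
\]
We have $\rho^2\le3(\sfx^2+\sft^2/\tau+m^2\sft^2)$. Since $m\le\sqrt{KN}$, also
$m^2\sft^2\le\rho\,m\sft\le C\rho\,\sft\sqrt{N/\tau}$. This proves \eqref{main}, both in the
general case and in the case (A4).

Part (ii) follows by taking $A=E$ if $\Pi(E)\le K$, and
$(N,m,\varsigma)=(1,1,0)$ under (A4).
\end{proof}

\section{Appendix}

Here we prove Lemmas \ref{lem:jet} and \ref{lem:max}, verify Remark \ref{rem:A4}, and
construct the examples of Propositions \ref{prop:lip} and \ref{prop:semi}.

\begin{proof}[Proof of Lemma \ref{lem:jet}]
Consider a lower jet, given by a polynomial $Y$. Let $\chi_n$ be a smooth cutoff with values in
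$[0,1]$, equal to $1$ within distance $1/n$ of $(t,x)$ and to $0$ beyond distance $2/n$.
Choose $v_n\in C_b^\infty$ with $v_n\le v$ everywhere and $v_n\ge v-n^{-2}$ within distance
$K+1$ of $(t,x)$. For large $n$, the function $\varphi_n=\chi_nY+(1-\chi_n)v_n$ touches $v$
globally from below at $(t,x)$.

Put $I^n(h)=\varphi_n(t,x+h)-v(t,x)-q\cdot h$. On $\{|h|\le K\}$ we have $I^n\to I$ uniformly and
\[
-C'|h|^2\le I^n(h)\le I(h),
\]
with $C'$ independent of $n$. By the definition of a viscosity solution, there are $u_n\in U$
such that $H^{u_n}$, computed with $\varphi_n$ in place of $v$, is at most $a+1/n$.
We may assume that $u_n\to u$. Then the functions $Y_n=I^n(\beta(t,x,u_n,\cdot))$ converge
pointwise to $Y_\infty=I(\beta(t,x,u,\cdot))$.

Since $f$ is bounded, $\int Y_n\dP$ is bounded above. As $Y_n\ge-C'K^2\ell^2$, the sequence
is bounded in $L^1(\Pi)$. Fatou's lemma gives $Y_\infty\in L^1(\Pi)$ and
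$\int Y_\infty\dP\le\liminf\int Y_n\dP$.

The $Y_n$ are uniformly bounded. By the continuity of $v$, their supremum norms on
$\{\ell<r\}$ tend to $0$ as $r\to0$, uniformly in $n$. With the $L^1$ bound, this shows that
$\int_{\{\ell<r\}}Y_n^2\dP\to0$ uniformly in $n$. Since $\Pi(\ell\ge r)<\infty$, we get
$Y_n\to Y_\infty$ in $L^2(\Pi)$. Also $\beta(t,x,u_n,\cdot)\to\beta(t,x,u,\cdot)$ in $L^2(\Pi)$
by dominated convergence. Hence the terms containing $f$ converge, and $H^u\le a$.

For an upper jet, reverse the inequalities and take $u_n=u$, an arbitrary element of $U$.
\end{proof}

For Lemma \ref{lem:max} we use two classical facts. The first is Alexandrov's theorem: a
semiconvex function has a second order expansion almost everywhere. The second is
Jensen's lemma (\cite{Je}; see also \cite[Lemma A.3 and its proof]{CIL}). It states that if a
semiconvex function $\phi$ attains its maximum over a closed ball only at the centre, then for
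every $r>0$ the points at which some function $Z\mapsto\phi(Z)+p\cdot Z$ with $|p|\le r$
attains its maximum over the ball form a set of positive measure.

\begin{proof}[Proof of Lemma \ref{lem:max}]
For $\nu>0$ and $i\ne*$ let
\[
v_i(t,x)=\sup_{(t',x')\in[0,T]\times\R^d}\big\{v(t',x')-\nu^{-1}(|t-t'|^2+|x-x'|^2)\big\},
\]
and let $v_*$ be the corresponding inf-convolution. As $\nu\to0$, these functions converge to
$v$ and the optimizers $(t',x')$ converge to $(t,x)$, locally uniformly.

Define $F_\nu$ by \eqref{F} with $v_i(c_is,x_i)$ in place of $v(c_is,x_i)$. The function $G$ is
the supremum of its tangent planes, whose slopes are bounded and have the prescribed signs.
Thus $F_\nu$ is locally semiconvex, and so is
\[
\Theta(s,x)=e^{-Ks}F_\nu(s,x)-\varrho\sqrt{1+|x|^2}-\frac{\varrho}{\tau-s}.
\]

Fix a small $\varrho>0$. Since $F_\nu\ge F$, the supremum of $\Theta$ exceeds a positive number
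independent of $\nu$. The set $\{\Theta\ge0\}$ lies in a compact subset of $\{s<\tau\}$ which is
independent of $\nu$, and $F_\nu\to F$ uniformly there. As $F(0,\cdot)\le0$, for small $\nu$ the
function $\Theta$ has a positive global maximum at a point $\hat Z=(\hat s,\hat x)$ with
$0<\hat s<\tau$.

Apply the two facts above to $\Theta(Z)-\varrho|Z-\hat Z|^2$ on a small ball of radius $r_0$
about $\hat Z$. We find $p^n\to0$ and $Z^n=(s^n,x^n)\to\hat Z$ such that $Z^n$ maximizes
$\Theta(Z)-\varrho|Z-\hat Z|^2+p^n\cdot Z$ over the ball, and each $v_i$ has a second order
expansion at $(c_is^n,x^n_i)$. In particular $\nabla\Theta(Z^n)\to0$. For large $n$ and all $h$,
\begin{equation}\label{glob}
\Theta(s^n,x^n+h)-\Theta(Z^n)-D\Theta(Z^n)\cdot h\le\varrho|h|^2 .
\end{equation}
Indeed, for $|h|\le r_0/2$ this is the maximality of $Z^n$. For $|h|>r_0/2$ the left-hand side is at
most $\Theta(\hat Z)-\Theta(Z^n)+|D\Theta(Z^n)||h|$.

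Take $(s,x)=Z^n$ with $n$ large and $y_i=v_i(c_is,x_i)$. Let $(\bar t_i,\bar x_i)$ be an
optimizer in the definition of $v_i(c_is,x_i)$. For small $\nu$ we have $0<\bar t_i<T$, and (a)
holds. For $i\ne*$, small $t$ and all $h_i$, the definition of $v_i$ gives
\begin{equation}\label{incr}
v(\bar t_i+t,\bar x_i+h_i)-v(\bar t_i,\bar x_i)\le v_i(c_is+t,x_i+h_i)-y_i .
\end{equation}
For $i=*$ the reverse inequality holds. Hence
$(a_i,q_i,X_i)=(\partial_tv_i,Dv_i,D^2v_i\pm\varrho\,\mathrm{Id})(c_is,x_i)$ is an upper,
respectively lower, jet of $v$ at $(\bar t_i,\bar x_i)$.

Let $\varrho$ be small compared with $\iota$. The relation $\nabla\Theta(Z^n)\to0$ gives (c) and
\[
\partial_s\Psi+K(G(y)-\Psi)\le\sum_i\mu_ic_ia_i+\iota .
\]
Choose $u$ by applying Lemma \ref{lem:jet} to the lower jet. Then $\mu_ia_i\le\mu_iH_i$ for all
$i$, which proves (b). Finally, \eqref{glob} implies
\[
F_\nu(s,x+h)-F_\nu(s,x)-DF_\nu(s,x)\cdot h\le2e^{K\tau}\varrho|h|^2 .
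\]
Expanding at $h=0$ gives (d). Using \eqref{incr} and the monotonicity of $G$ in each variable
gives (e).
\end{proof}

\begin{proof}[Verification of Remark \ref{rem:A4}]
Let the assumptions hold for $r<r_0$, where $r_0<1/3$. Let $\chi$ be a smooth function equal to
$1$ near $0$ and supported in $[0,r_0)$. Put
\begin{align*}
Z(r)&=\chi(r)\,r/\alpha, & \ell&=1\wedge r &&\text{if }\alpha>0,\\
Z(r)&=\chi(r)\,r\log(1/r), & \ell&=1/\max\{1,\log(1/r)\} &&\text{if }\alpha=0.
\end{align*}
In both cases $\ell\ge1\wedge r$ and $\ell\in L^2(\Pi)$, so (A1)--(A3) remain valid.
Let $\theta_c$ be the flow at time $\log c$ of the complete radial vector field
$\mathcal Z=Z\partial_r$.

With $\pi=\mathsf k\,r^{-1-\alpha}$, define $\Gamma=-1-\partial_r(\pi Z)/\pi$ for $r<r_0$, and
$\Gamma=-1$ elsewhere. Near the origin $\Gamma=-\mathcal Z\mathsf k/\mathsf k$.
Liouville's formula gives $\Pi\circ\theta_c^{-1}=(c+\phi_c)\Pi$ with
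\[
c+\phi_c(e)=c\,\exp\Big(\int_1^c\Gamma(\theta_{1/a}e)\,\frac{\mathrm da}a\Big).
\]
Direct differentiation shows that $\mathcal Z\ell$, $\mathcal Z^2\ell$, $\Gamma$,
$\mathcal Z\Gamma$, $\mathcal Z\beta$, $\mathcal Z^2\beta$ and $\mathcal Z\nabla_{t,x}\beta$
are all $O(\ell)$. The first of these bounds makes $\ell\circ\theta_c$ comparable to $\ell$ for
$c\in[\frac12,2]$. Condition (A4) now follows from the chain rule.
\end{proof}

Both families of examples are assembled from one-dimensional pieces. For $k\ge1$ let
$\varphi_k$ be a bounded Lipschitz function on $\R$, and let $\beta_k$ be a Borel function with
$0\le\beta_k\le8^{-k}\ell$. Let $\tilde\mu$ be the compensated Poisson random measure with
intensity $\mathrm dr\,\Pi(\mathrm de)$, and put
\[
v_k(s,x)=\E\,\varphi_k\Big(x+\int_0^s\!\!\int_E\beta_k(e)\,\tilde\mu(\mathrm dr,\mathrm de)\Big).
\]
Replacing $\beta_k$ by $\beta_k'$ changes $v_k$ by at most
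$\mathrm{Lip}(\varphi_k)\sqrt T\,\|\beta_k-\beta_k'\|$. So we can make $\beta_k$ continuous, with
the same bounds, while preserving finitely many strict inequalities between values of $v_k$.
We do this without further mention.

Choose $\chi\in C_c^\infty((\frac34,\frac32))$ with $\chi(1)=1$. For $x=(x^1,\dots,x^d)$ put
\begin{equation}\label{glue}
\beta(x,e)=\Big(\sum_{k\ge1}\chi(2^kx^2)\beta_k(e),\,0,\dots,0\Big).
\end{equation}
The summands have disjoint supports in the second coordinate $x^2$. Hence $\beta$ is
continuous and satisfies (A1) and (A3). The coordinate $x^2$ does not move, so the Markov
property and Dynkin's formula show that
\[
V(t,x)=\E\,\Phi\Big(x+\int_0^{T-t}\!\!\int_E\beta(x,e)\,\tilde\mu(\mathrm dr,\mathrm de)\Big)
\]
is a bounded continuous viscosity solution for $b=\sigma=f=0$. If $\Phi(x)=\varphi_k(x^1)$ on
the hyperplane $\{x^2=2^{-k}\}$, then $V(t,x)=v_k(T-t,x^1)$ there. We write $s_\circ=T-t_\circ$.

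\begin{proof}[Proof of Proposition \ref{prop:lip}]
Fix $k$ and put $a=8^{-k}$. For small $\eta>0$ take
\[
\varphi_k(x)=\eta\sin(2\pi x/\eta),\qquad\beta_k=\eta\lfloor a\ell/\eta\rfloor .
\]
The number $m_\eta=\int\beta_k\dP$ is finite, and
$m_\eta\ge\frac a2\int_{\{a\ell\ge\eta\}}\ell\dP\to\infty$ as $\eta\to0$.
Every jump is a period of $\varphi_k$, so $v_k(s,x)=\varphi_k(x-m_\eta s)$.

Choose $x\in[0,\eta)$ congruent to $m_\eta s_\circ$ modulo $\eta$, and let $h=\eta/(4m_\eta)$. Then
\[
|v_k(s_\circ+h,x)-v_k(s_\circ,x)|=\eta=4m_\eta h ,
\]
which exceeds $kh$ for small $\eta$. Under the lower bound on the tail,
$m_\eta\ge\eta\,\Pi(a\ell\ge\eta)\ge c_k\eta^{1-\alpha}$ for some $c_k>0$. Hence
$\eta\ge(4c_kh)^{1/\alpha}>kh^{1/\alpha+1/k}$ for small $\eta$.

Fix such an $\eta$ with $\eta,h\le2^{-k}$ and $s_\circ+h<T$. The function
$\Phi(x)=\sum_k\chi(2^kx^2)\varphi_k(x^1)$ is then bounded and Lipschitz. With $\beta$ given by
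\eqref{glue}, the inequalities above occur at points converging to $(t_\circ,0)$. This proves
both claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:semi}]
Take $\varphi_k(x)=\varphi(x)=\sqrt{1+x^2}-|x|$ for all $k$, and $\Phi(x)=\varphi(x^1)$.
This function is bounded, Lipschitz and semiconcave. Fix $k$, and for small $\eta>0$ put
\[
A=\{8^{-k}\ell\ge\eta\},\qquad\beta_k=\eta1_A,\qquad N=\Pi(A).
\]
Then $N\eta^2\le K$, and $N\to\infty$ as $\eta\to0$.

Let $\mathcal P_\nu$ be a Poisson variable with mean $\nu$. Put
$\pi_j(\nu)=\mathbb P(\mathcal P_\nu=j)$ and $Y(\nu,y)=\E|y+\mathcal P_\nu|$. Then
\begin{equation}\label{dec}
v_k(s,x)=\bar v(s,x)-\eta\,Y(Ns,\,x/\eta-Ns),
\end{equation}
where $\bar v$ is the contribution of $\sqrt{1+x^2}$. The generator commutes with
$\partial_x$ and maps a function $\phi$ to one bounded by $\frac12N\eta^2\sup|\phi''|$.
So the second derivatives of $\bar v$ in $(s,x)$ are bounded uniformly in $\eta$.

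Let $j=\lfloor Ns_\circ\rfloor-1$. On the strip $y=-j-\theta$, $0\le\theta\le1$, the function $Y$ is
smooth in $\nu$ and affine in $y$, with $Y_y=1-2\,\mathbb P(\mathcal P_\nu\le j)$. The formula
$\partial_\nu\E\phi(\mathcal P_\nu)=\E[\phi(\mathcal P_\nu+1)-\phi(\mathcal P_\nu)]$ gives
\[
Y_{\nu y}=2\pi_j,\qquad
Y_{\nu\nu}=2\,\E\big(1-|y+\mathcal P_\nu+1|\big)^+=2\big((1-\theta)\pi_{j-1}+\theta\pi_j\big).
\]
Put $a=1\wedge N\eta$ and consider the segment
\[
(\nu,y)=\big(Ns_\circ+ar,\ -j-\tfrac12-r\big),\qquad|r|\le\tfrac12,
\]
which lies in the strip. On it $j\le\nu\le j+3$. Hence $\pi_{j-1}\le\pi_j$, and Stirling's
formula gives $\pi_j\ge c/\sqrt N$ for large $N$, with $c>0$ independent of $\eta$. Therefore
\[
\frac{\mathrm d^2Y}{\mathrm dr^2}=a^2Y_{\nu\nu}-2aY_{\nu y}\le(2a^2-4a)\pi_j\le-\frac{2ca}{\sqrt N}.
\]

In the variables $(s,x)$, this segment has midpoint $(s_\circ,x_\circ)$ with $|x_\circ|\le2\eta$.
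Its endpoints are $(s_\circ\pm h,x_\circ\pm h')$, where
\[
h=\frac a{2N}=\frac12\min\Big(\eta,\frac1N\Big),\qquad h'=\frac{\eta(a-1)}2 .
\]
We have $|h'|\le h$, because $h'=0$ if $N\eta\ge1$ and $h=\eta/2$ otherwise. By \eqref{dec},
for large $N$,
\[
v_k(s_\circ+h,x_\circ+h')+v_k(s_\circ-h,x_\circ-h')-2v_k(s_\circ,x_\circ)
\ge c\,h\eta\sqrt N-Ch^2\ge\frac c2\,h\eta\sqrt N .
\]
Since $\eta\ge h$ and $N\to\infty$, the right-hand side exceeds $kh^2$ for small $\eta$.

Under the lower bound on the tail, $N\ge c_k\eta^{-\alpha}$ for some $c_k>0$. Using $h\le\eta$ for
$\alpha\le1$ and $h\le1/N$ for $\alpha\ge1$, we get $\eta\sqrt N\ge c_k'h^{\gamma_\alpha}$ with
$c_k'>0$. So the right-hand side exceeds $kh^{1+\gamma_\alpha+1/k}$ for small $\eta$.

Fix such an $\eta\le2^{-k}$, with $s_\circ\pm h\in(0,T)$, for each $k$, and define $\beta$ by
\eqref{glue}. The segments converge to $(t_\circ,0)$, and both claims follow.
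\end{proof}

\end{document}
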